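\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\K{\mathcal K}
\newcommand\Ad{\mathscr A}
\newcommand\GD{\Gamma_{\rm D}}
\newcommand\GN{\Gamma_{\rm N}}
\newcommand\uD{u_{\rm D}}
\newcommand\vD{v_{\rm D}}
\newcommand\iO{\int_\Omega}
\newcommand\vs{\varsigma}
\newcommand\be{\mathbf e}
\DeclareMathOperator\dev{dev}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\supp{supp}
\allowdisplaybreaks

\title{\bf Dynamic perfect plasticity with gradient damage:\\
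well-posedness for $p=2$ and non-uniqueness for $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the model of Davoli, Roub\'\i\v cek, and Stefanelli for a perfectly plastic Kelvin--Voigt solid with inertia, whose stiffness, viscosity, and yield stress depend on a damage variable regularized by the $p$-Laplacian. In two and three dimensions we determine for which $p\ge2$ it is well posed. Global solutions satisfying both flow rules exist for every $p\geq2$. The domain may be Lipschitz, viscosity and stiffness may degrade independently, the stored energy may be non-quadratic, and healing at a bounded rate is allowed. For $p=2$ the solution is unique and depends H\"older continuously on the data. For every $p>2$, hence in the whole range $p>d$ of the original existence theorem, uniqueness fails. The same smooth initial and boundary data and the same bounded load can produce both a purely viscoelastic motion and a motion that damages immediately.

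\medskip\noindent{\bf Keywords:} perfect plasticity, gradient damage, inertia, Kelvin--Voigt rheology, state-dependent yield stress, uniqueness, non-uniqueness.

\medskip\noindent{\bf AMS Subject Classification:} 35Q74, 35A02, 74C05, 74R05.
\end{abstract}

\section{Introduction}
In a ductile material, damage lowers the stress at which plastic slip starts, and slip redistributes the elastic energy that drives damage. It is natural to ask whether a model containing this feedback determines the motion from the data.

Without damage, dynamic perfect plasticity is well posed \cite{AL,BM,BL}. Quasistatic evolutions with damage were constructed in \cite{Cr} for a damage variable in $W^{1,p}$, $p>d$, and with healing in \cite{RV}. The difficulties caused by $p\le d$, which includes the usual phase-field exponent $p=2$, are examined in \cite{CO1,CO2}. Weak--strong uniqueness for viscoelastic damage without plasticity is the subject of \cite{LRR}. Relaxed solutions for dynamic plasticity with a temperature-dependent yield stress are obtained in \cite{Ow}.

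Davoli, Roub\'\i\v cek, and Stefanelli \cite{DRS} combined perfect plasticity, damage, and inertia in a system of the form
\begin{subequations}\label{system}
\begin{align}
&\rho\ddot u-\Div\sigma=f,\qquad \sigma=\partial_eW(\alpha,e)+\D(\alpha)\dot e,\qquad e=Eu-\pi,\label{sys-u}\\
&k(\alpha)\,{\rm Dir}(\dot\pi)\ni\dev\sigma,\label{sys-p}\\
&\partial\zeta(\dot\alpha)+\partial_\alpha W(\alpha,e)\ni\Div(\kappa|\nabla\alpha|^{p-2}\nabla\alpha).\label{sys-a}
\end{align}
\end{subequations}
Here $Eu$ is the symmetric gradient of the displacement, $e$ and $\pi$ are the elastic and plastic strains, and $\alpha\in[0,1]$ is the damage variable, with $\alpha=1$ for intact material. The yield stress is $k$, and ${\rm Dir}$ is the subdifferential of the norm on trace-free symmetric matrices. They prove existence of weak solutions on $C^2$ domains for unidirectional damage, assuming
\begin{equation}\label{DRS}
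p>d,\qquad W(\alpha,e)=\tfrac12\C(\alpha)e:e-\phi(\alpha),\qquad \D(\alpha)=\D_0+\chi\C(\alpha).
\end{equation}
The journal version of their paper also asserts conservation of energy. Healing, independent degradation of $\C$ and $\D$, and non-quadratic energies are listed as open in the arXiv version. We know of no earlier result on uniqueness for \eqref{system}.

We prove three results, for $d\in\{2,3\}$. Theorem~\ref{thm:ex} gives existence for all $p\ge2$ on Lipschitz domains, without the restrictions \eqref{DRS} and with healing at a bounded rate. Theorem~\ref{thm:un} gives uniqueness and continuous dependence for $p=2$, for large data and all times. Theorem~\ref{thm:non} shows that uniqueness is false for every $p>2$, even for an isotropic material with polynomial constitutive laws of the form used in \cite{DRS}. Thus \emph{among the exponents $p\ge2$, the model is well posed precisely for $p=2$}. The limits of these results are stated in Remark~\ref{rk:scope}.

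The positive results rest on a way of transporting a stress from one yield surface to another. We first remove an $H^1$ part of the pressure, and then multiply the remainder by the ratio of the yield stresses. We combine this with several known tools: the stress formulation of plasticity \cite{Jo}, a staggered scheme and a higher-order test as in \cite{DRS}, the Lewy--Stampacchia inequality as used for unidirectional diffusion in \cite{AK}, and Yudovich's logarithmic argument \cite{Yu}. Homothetic comparison stresses also occur in \cite{Ow}. The counterexample consists of infinitely many stages accumulating at $t=0$, a pattern familiar from non-uniqueness for linear Cauchy problems \cite{Pl}. In our case each stage is a thin slip band which activates a thicker one.

Section~\ref{sec:set} contains the setting and the statements, and Section~\ref{sec:formal} explains the role of $p$. Sections~\ref{sec:scheme}--\ref{sec:conv} treat the discrete scheme, its estimates, and its convergence. Uniqueness is proved in Section~\ref{sec:un}, and the counterexample is built in Section~\ref{sec:non}.

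\section{Setting and statement of the main results}\label{sec:set}

\subsection{Domain, admissible stresses and strains}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be bounded and open with boundary $\Gamma$. Let $\GD\subset\Gamma$ be relatively open and $\GN=\Gamma\setminus\GD$. We write $x=(x',x_d)=(x_1,x'',x_d)$, where $x''$ is absent if $d=2$. We assume that every point of $\Gamma$ has a neighborhood in which, in suitable orthonormal coordinates,
\[
\Omega=\{x_d>G(x')\},\qquad\text{and}\qquad \GD=\Gamma,\quad\GD=\emptyset,\quad\text{or}\quad\GD=\Gamma\cap\{x_1<H(x'')\},
\]
with $G,H$ Lipschitz. We speak of Dirichlet, Neumann, and junction patches, respectively. This covers the geometry of \cite{DRS}. We put $Q=(0,T)\times\Omega$ and denote the norm of $L^s(\Omega)$ by $\|\cdot\|_s$. Target spaces are omitted, and stresses and strains are symmetric.

Let $\Sigma$ be the Hilbert space of all $\vs\in L^2(\Omega)$ with $\Div\vs\in L^2(\Omega)$ and $\vs\nu=0$ on $\GN$. The last condition means that $\iO\vs:Ey+\Div\vs\cdot y=0$ for all $y\in H^1(\Omega)$ vanishing on $\GD$. A \emph{weight} is a function $h$, bounded above and below by positive constants, which lies in $W^{1,q}(\Omega)$ for some $q>2$. We set
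\[
\K(h)=\{\vs\in\Sigma:|\dev\vs|\le h\},\qquad
\mathcal T=\{\Phi\in C^\infty(\overline\Omega):|\dev\Phi|\le1,\ \Phi=0\text{ near }\GN\}.
\]

Let $\mathcal M$ be the space of bounded measures on $\Omega\cup\GD$ with trace-free symmetric values. For $w\in H^1(\Omega)$, the set $\Ad(w)$ consists of the triples $(u,e,\pi)\in(BD(\Omega)\cap L^2(\Omega))\times L^2(\Omega)\times\mathcal M$ with
\[
Eu=e+\pi\ \text{ in }\Omega,\qquad \pi=(w-u)\odot\nu\,\mathcal H^{d-1}\ \text{ on }\GD .
\]
Such a $\pi$ does not charge $\mathcal H^{d-1}$-null sets \cite{ACD}. Hence $\int h\,d|\pi|$ is defined for each weight $h$, through its precise representative. For $\vs\in\Sigma$ and $y,z\in L^2(\Omega)$ put
\[
\langle\vs;y,z\rangle=-\iO y\cdot\Div\vs+\vs:z .
\]
By Green's formula in $BD$ \cite{Te}, for $y,z\in L^2(\Omega)$ and $\varpi\in\mathcal M$,
\begin{equation}\label{green}
(y,z,\varpi)\in\Ad(0)\iff\langle\Phi;y,z\rangle=\int\Phi:d\varpi\quad\text{for all }\Phi\in\mathcal T.
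\end{equation}
In particular, admissibility is preserved by weak* differentiation and integration in time.

Define the Neumann operator $A$ on $W^{1,p}(\Omega)$ by $\langle A\alpha,\varphi\rangle=\iO\kappa|\nabla\alpha|^{p-2}\nabla\alpha\cdot\nabla\varphi$. There is $q>2$ such that
\begin{equation}\label{meyers}
\|\alpha\|_{W^{1,q}}\le C(\|A\alpha\|_2+\|\alpha\|_{W^{1,p}}).
\end{equation}
This is trivial for $p>2$ and is Gr\"oger's theorem \cite{Gr} for $p=2$. We also use the following chain rule \cite[Lemme~3.3]{Br}. Let $\mathcal N$ be proper, convex, and lower semicontinuous on $L^2(\Omega)$, let $z\in H^1(0,T;L^2)$, and let $g\in L^2(Q)$ satisfy $g(t)\in\partial\mathcal N(z(t))$ a.e. Then $\mathcal N(z(\cdot))$ is absolutely continuous on $[0,T]$, with derivative $\iO g\dot z$.

\subsection{Stored energy, dissipation, and data}
Let $p\ge2$ and $M\in[0,\infty)$. We take $\zeta(s)=\frac12\eta s^2$ for $s\le M$ and $\zeta(s)=+\infty$ for $s>M$. Thus $M$ is the maximal healing rate, and $M=0$ in \cite{DRS}. We assume the following.
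\begin{itemize}
\item[(H1)] $W(\alpha,e)=\sum_ic_i(\alpha)W_i(e)$ is a finite sum, with $c_i\in C^1([0,1])$ and $\nabla W_i$ globally Lipschitz. Moreover $\partial_\alpha W(0,\cdot)\le0$ and, if $M>0$, $\partial_\alpha W(1,\cdot)\ge0$.
\item[(H2)] $k$ and $\D$ are $C^1$ and nondecreasing on $[0,1]$, with $k>0$ and $\D$ symmetric positive definite. The coefficients $\rho,\eta,\kappa\in L^\infty(\Omega)$ have positive lower bounds.
\item[(H3)] $f\in L^2(Q)$ and $\uD\in H^2(0,T;H^1)$; we write $\vD=\dot u_{\rm D}$. The initial data satisfy $(u_0,e_0,\pi_0)\in\Ad(\uD(0))$, and $(v_0,z_0,\varpi_0)\in\Ad(\vD(0))$ for some $z_0,\varpi_0$. Finally,
\[
e_0\in L^{s_0}(\Omega)\text{ for some }s_0>6,\qquad\alpha_0\in W^{1,p}(\Omega;[0,1]),\qquad A\alpha_0\in L^2(\Omega).
\]
\end{itemize}

\subsection{Statement of the main results}
For Lipschitz maps with values in $BD(\Omega)$ or $\mathcal M$, time derivatives are weak* derivatives. We abbreviate $\langle\vs,\dot\pi\rangle=\langle\vs;\dot u-\vD,\dot e-E\vD\rangle$. This is the stress--strain duality of \cite{KT}.

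\begin{definition}[Solution]\label{def}
A solution of \eqref{system} is a quadruple
\begin{gather*}
u\in H^2(0,T;L^2)\cap W^{1,\infty}(0,T;BD),\quad e\in W^{1,\infty}(0,T;L^2),\quad\pi\in W^{1,\infty}(0,T;\mathcal M),\\
\alpha\in H^1(0,T;L^2)\cap L^\infty(0,T;W^{1,p}),\quad 0\le\alpha\le1,\quad A\alpha\in L^2(Q),
\end{gather*}
with $(u,\dot u,e,\pi,\alpha)(0)=(u_0,v_0,e_0,\pi_0,\alpha_0)$, such that:
\begin{itemize}
\item[(C1)] $(u(t),e(t),\pi(t))\in\Ad(\uD(t))$ for all $t$;
\item[(C2)] $\sigma:=\partial_eW(\alpha,e)+\D(\alpha)\dot e\in L^2(0,T;\Sigma)$ and $\rho\ddot u-\Div\sigma=f$;
\item[(C3)] $\sigma\in\K(k(\alpha))$ and $\langle\sigma,\dot\pi\rangle=\int k(\alpha)\,d|\dot\pi|$ for a.e.\ $t$;
\item[(C4)] $\dot\alpha=\min\{M,-(A\alpha+\partial_\alpha W(\alpha,e))/\eta\}$ a.e.\ in $Q$.
\end{itemize}
\end{definition}
Note that $k(\alpha(t))$ is a weight for a.e.\ $t$, by \eqref{meyers}. Condition (C4) is \eqref{sys-a} a.e., and can be written as
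\begin{equation}\label{xi}
\eta\dot\alpha+\xi+A\alpha+\partial_\alpha W(\alpha,e)=0,\qquad\dot\alpha\le M,\quad\xi\ge0,\quad\xi(M-\dot\alpha)=0 .
\end{equation}
The energy and damage inequalities defining weak solutions in \cite{DRS} are integrated consequences of (C2)--(C4).

\begin{theorem}[Existence]\label{thm:ex}
Let $p\ge2$ and assume {\rm(H1)--(H3)}. Then \eqref{system} has a solution. Every solution satisfies, for all $t\in[0,T]$,
\begin{multline}\label{energy}
\Big[\iO\frac\rho2|\dot u|^2+W(\alpha,e)+\frac\kappa p|\nabla\alpha|^p\Big]_0^t
+\int_0^t\Big(\iO\big(\D(\alpha)\dot e:\dot e+\eta\dot\alpha^2+M\xi\big)+\int k(\alpha)\,d|\dot\pi|\Big)\\
=\int_0^t\!\iO f\cdot(\dot u-\vD)+\rho\ddot u\cdot\vD+\sigma:E\vD .
\end{multline}
\end{theorem}

\begin{theorem}[Uniqueness and stability for $p=2$]\label{thm:un}
Let $p=2$, assume {\rm(H1)--(H3)}, and let $c_i,k\in C^2([0,1])$. Then the solution is unique. Consider two sets of data with the same $\uD$, and denote differences by a tilde. Then
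\begin{gather*}
\|\dot{\tilde u}\|_{L^\infty(0,T;L^2)}+\|\tilde e\|_{H^1(0,T;L^2)}+\|\tilde\alpha\|_{L^\infty(0,T;H^1\cap L^\infty)}+\|\dot{\tilde\alpha}\|_{L^2(Q)}\le C\delta_0^{\gamma},\\
\text{where}\quad\delta_0=\|\tilde f\|_{L^2(Q)}+\|\tilde v_0\|_2+\|\tilde e_0\|_2+\|\tilde\alpha_0\|_{H^1\cap L^\infty}.
\end{gather*}
The constants $C,\gamma>0$ are uniform for data bounded in the norms appearing in {\rm(H3)}.
\end{theorem}

\begin{theorem}[Non-uniqueness for $p>2$]\label{thm:non}
Let $p>2$ and $d\in\{2,3\}$. Let $\Omega$ be the unit ball, $\GD=\Gamma$, $\rho=\eta=\kappa=1$, $M=0$, and $W=\frac12\C(\alpha)e:e-\phi(\alpha)$, with
\begin{equation}\label{model}
\C(\alpha)e=\dev e+\frac{\alpha^2}d(\tr e)I,\quad\D(\alpha)=\frac{{\rm Id}+\C(\alpha)}2,\quad\phi(\alpha)=\frac{\alpha^2}{2d},\quad k(\alpha)=\frac{1+\alpha}2 .
\end{equation}
There are $T>0$, $f\in L^\infty(Q)$, $\uD\in C^\infty(\overline Q)$, and a linear $u_0$ such that \eqref{system}, with $v_0=0$, $\pi_0=0$, $\alpha_0=1$, has two solutions. In one, $\pi\equiv0$ and $\alpha\equiv1$. In the other, $u,\alpha\in C^\infty(\overline Q)$, the fields $\dot\pi$ and $\sigma$ are Lipschitz, and $\alpha(t)\not\equiv1$ for every $t>0$.
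\end{theorem}

\begin{remark}[Phase-field fracture]
Theorem~\ref{thm:un} applies to Ambrosio--Tortorelli energies, also with a tension--compression split. An example, with positive constants, is
\[
W=(\varepsilon^2+\alpha^2)\big(\mu|\dev e|^2+K(\tr e)_+^2\big)+K(\tr e)_-^2+c(1-\alpha)^2 .
\]
\end{remark}

\begin{remark}[Scope]\label{rk:scope}
In (H3) we ask more of $e_0$, $\alpha_0$, and $E\uD$ than is stated in \cite{DRS}, and we obtain the damage law pointwise. We need neither $v_0\in H^1$ nor the initial compatibility condition for the plastic flow rule. The material laws and data of Theorem~\ref{thm:non} satisfy the assumptions of both papers. We do not treat $1<p<2$, unbounded healing rates, or thermal coupling.
\end{remark}

\section{A formal computation}\label{sec:formal}
This section is only motivation. For two solutions put $k_i=k(\alpha_i)$ and $v=\dot u$. The usual monotonicity argument gives
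\[
\tilde\sigma:\dot{\tilde\pi}\ge(k_1-k_2)(|\dot\pi_1|-|\dot\pi_2|).
\]
No estimate makes $|\dot\pi_1|-|\dot\pi_2|$ small. The error is therefore only of first order in the difference, and Gronwall's lemma does not apply.

However, the normal cone is invariant under dilation, so that $(\sigma_1/k_1-\sigma_2/k_2):\dot{\tilde\pi}\ge0$. With $r=k_1/k_2-1$, integration by parts yields
\[
\frac{d}{dt}\iO\frac\rho2|\tilde v|^2+\iO\tilde\sigma:\dot{\tilde e}\le\iO\tilde v\cdot(r\Div\sigma_2+\sigma_2\nabla r)+r\sigma_2:\dot{\tilde e}.
\]
The error is now quadratic, provided that $\tilde\alpha$ is controlled in $H^1\cap L^\infty$ and that the unbounded pressure in $\sigma_2\nabla r$ can be handled. For $p=2$ both are possible. For $p>2$ the term $\Delta_p\alpha$ is of higher order near a constant $\alpha$, and does not prevent a small amount of damage from localizing in a thin layer. Section~\ref{sec:non} exploits this.

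\section{Staggered time-discretization scheme}\label{sec:scheme}

\subsection{Transport of stresses and stress--strain duality}
The first lemma refines the pressure estimate of \cite{KT}. The boundary condition is restored by subtracting an extension, as in the regular decompositions of \cite{GQ}.

\begin{lemma}[Splitting of the pressure]\label{lem:split}
There is a bounded linear map $m:\Sigma\to H^1(\Omega)$ such that $\vs^\flat:=\vs-m(\vs)I$ belongs to $\Sigma$ and
\begin{equation}\label{flat}
\|\vs^\flat\|_s\le Cs\|\dev\vs\|_\infty\qquad(2\le s<\infty).
\end{equation}
In particular, $\|\vs\|_6\le C(\|\vs\|_\Sigma+\|\dev\vs\|_\infty)$.
\end{lemma}
\begin{proof}
By a fixed partition of unity we may assume that $\vs$ is supported in a fixed compact subset of an interior or boundary patch. The function $m$ constructed below is then multiplied by a cut-off of the patch which equals $1$ on that subset.

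Let $\Omega'=\R^d$ for interior and Neumann patches, $\Omega'=\{x_d>G\}$ for Dirichlet patches, and $\Omega'=\{x_d>G\}\cup\{x_1>H\}$ for junction patches. Extend $\vs$ and $F=\Div\vs$ by zero, and put $P=\tr\vs/d$. Since $\vs\in\Sigma$, we have $\nabla P=F-\Div\dev\vs$ in $\Omega'$. If $L$ bounds the Lipschitz constants of $G$ and $H$, the cone $\mathcal C=\{y_1>L|y''|,\ y_d>L|y'|\}$ satisfies $\Omega'+\mathcal C\subset\Omega'$.

Take $\varphi\in C_c^\infty(-\mathcal C)$ with integral $1$, and write $g_t=t^{-d}g(\cdot/t)$ for any function $g$. Let $K_j^\varepsilon=\int_\varepsilon^1(y_j\varphi)_t\,dt$. Integrating $\frac d{dt}\varphi_t*P=-\sum_j(y_j\varphi)_t*\partial_jP$ gives
\[
\varphi_\varepsilon*P=\varphi*P+\sum_jK_j^\varepsilon*F_j-\sum_{j,l}\partial_lK_j^\varepsilon*(\dev\vs)_{jl}\quad\text{in }\Omega'.
\]
We have $\partial_lK^\varepsilon_j=\int_\varepsilon^1(\partial_l(y_j\varphi))_t\,dt/t$, and $\partial_l(y_j\varphi)$ has mean zero. These kernels therefore have uniformly bounded Fourier transforms, and gradients bounded by $C|y|^{-d-1}$. By the Calder\'on--Zygmund theorem \cite[Ch.~II]{St}, they act on $L^s(\R^d)$ with norm at most $Cs$ for $s\ge2$. Also $K_j^\varepsilon\to K_j^0$ in $L^1$. Hence $m_0=\varphi*P+\sum_jK_j^0*F_j$ satisfies
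\[
\|m_0\|_{H^1(\R^d)}\le C\|\vs\|_\Sigma,\qquad\|P-m_0\|_{L^s(\Omega')}\le Cs\|\dev\vs\|_\infty .
\]

For interior and Dirichlet patches take $m=m_0$. Otherwise let $O=\{x_d<G\}$ in the Neumann case and $O=\{x_d<G,\ x_1>H\}$ in the junction case. Then $O\subset\Omega'$ and $P=0$ in $O$, so $\|m_0\|_{L^s(O)}\le Cs\|\dev\vs\|_\infty$. A bi-Lipschitz map of $\R^d$ takes $O$ to a half- or quarter-space. Reflection thus gives an extension operator $\mathcal E$ from $O$ which is bounded in $H^1$ and, uniformly, in all $L^s$. Take $m=m_0-\mathcal E(m_0|_O)$. It obeys the same estimates and has zero trace on $\GN$ in the patch. After the cut-off, $mI\in\Sigma$.
\end{proof}

Let $\vs\in\Sigma$ have bounded deviator and let $r\in W^{1,q}\cap L^\infty$ with $q>2$. Approximating $r$ by smooth functions and using \eqref{flat}, we obtain
\begin{equation}\label{product}
r\vs^\flat\in\Sigma,\qquad\Div(r\vs^\flat)=r\Div\vs^\flat+\vs^\flat\nabla r,\qquad\|\vs^\flat\nabla r\|_2\le C_q\|\dev\vs\|_\infty\|\nabla r\|_q .
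\end{equation}
Consequently, for any two weights $h,h'$,
\begin{equation}\label{transport}
\vs\in\K(h)\quad\Longrightarrow\quad\vs+(h'/h-1)\vs^\flat\in\K(h').
\end{equation}

\begin{lemma}[Duality]\label{lem:dual}
Let $y,z\in L^2(\Omega)$. If $\sup_{\Phi\in\mathcal T}\langle\Phi;y,z\rangle<\infty$, then $(y,z,\varpi)\in\Ad(0)$ for some $\varpi$. For every triple in $\Ad(0)$ and every weight $h$,
\[
\sup_{\vs\in\K(h)}\langle\vs;y,z\rangle=\sup_{\Phi\in\mathcal T}\langle h\Phi;y,z\rangle=\int h\,d|\varpi| .
\]
\end{lemma}
\begin{proof}
The first assertion follows from Riesz's theorem and \eqref{green}; the measure is trace-free because $\tr\Phi$ is unrestricted.

Mollifying a suitably truncated extension of $h$ gives smooth weights $h_n$ which converge to $h$ in $W^{1,q}$, boundedly, and $\mathcal H^{d-1}$-a.e.\ on $\overline\Omega$. Hence $\langle h\Phi;y,z\rangle=\int h\Phi:d\varpi$, which gives the second equality. Since $h\mathcal T\subset\K(h)$, it remains to prove
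\begin{equation}\label{convex}
\langle\vs;y,z\rangle\le\int h\,d|\varpi|\qquad\text{for }\vs\in\K(h).
\end{equation}
By \eqref{product} and \eqref{transport}, $\vs$ is a limit in $\Sigma$ of elements of $\K(h_n)$. We may thus assume $h$ smooth. For Lipschitz $\vartheta\ge0$, the triple $(\vartheta y,\vartheta z+y\odot\nabla\vartheta,\vartheta\varpi)$ lies in $\Ad(0)$, and both sides of \eqref{convex} for this triple are additive in $\vartheta$. We may therefore localize.

\emph{Step 1: Patches without junction} (cf.\ \cite{FG,BL}). In an interior patch we mollify the triple. In a Neumann patch we translate it outwards and mollify. In a Dirichlet patch the zero extension satisfies $Ey=z+\varpi$ in $\R^d$, and we translate it inwards and mollify. In each case we get smooth triples with $y_n=0$ on $\GD$, $(y_n,z_n)\to(y,z)$ in $L^2$, and $\limsup\iO h|\varpi_n|\le\int h\,d|\varpi|$. Since $\langle\vs;y_n,z_n\rangle=\iO\dev\vs:\varpi_n$, inequality \eqref{convex} follows.

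\emph{Step 2: Junction patches.} Use polar coordinates in the planes $x''=\rm const$, centered at the junction, and let $\varrho$ be the radius. We first claim that
\begin{equation}\label{hardyBD}
\iO|y|/\varrho<\infty .
\end{equation}
The zero extension of $y$ is in $BD(\R^d)$. Each surface of constant angle lies in a Lipschitz graph, with Lipschitz constant independent of the angle. For smooth compactly supported $y$, the $L^1$ norm on such a graph is at most $C\int|Ey|$. To see this, integrate $Ey\,\omega\cdot\omega$ along lines, for $\omega$ in a basis of directions transversal to the graph. Integration over the angle, mollification, and Fatou's lemma give \eqref{hardyBD}.

Next we claim that
\begin{equation}\label{junction}
\frac{|\vs||y|}{\varrho|\log\varrho|}\in L^1(\Omega\cap\{\varrho<1/2\}).
\end{equation}
The two-dimensional logarithmic Hardy inequality on slices gives $m(\vs)/(\varrho|\log\varrho|)\in L^2$. This handles $m(\vs)I$. By \eqref{flat}, $\exp(c|\vs^\flat|)\in L^1$ for some $c>0$. Where $c|\vs^\flat|\le4|\log\varrho|$ we use \eqref{hardyBD}. Elsewhere $|\vs^\flat|/\varrho\le|\vs^\flat|\exp(c|\vs^\flat|/4)\in L^2$. This proves \eqref{junction}.

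Let $\vartheta_n=\min\{1,(\log|\log\varrho|-n)_+\}$ for $\varrho<1/2$, and $\vartheta_n=0$ otherwise. By \eqref{junction} and dominated convergence, $\langle\vs;\vartheta_ny,\vartheta_nz+y\odot\nabla\vartheta_n\rangle\to0$. The triple localized by $1-\vartheta_n$ vanishes near the junction, so Step 1 applies to it. Letting $n\to\infty$ gives \eqref{convex}.
\end{proof}

In particular, (C3) is equivalent to
\begin{equation}\label{VI}
\sigma\in\K(k(\alpha)),\qquad\langle\vs-\sigma,\dot\pi\rangle\le0\quad\text{for all }\vs\in\K(k(\alpha)).
\end{equation}

\subsection{Existence of discrete solutions}
We recall a classical inequality, with its short proof.

\begin{lemma}[Lewy--Stampacchia]\label{lem:LS}
Let $B=A+c$, where $c\in L^\infty(\Omega)$ has a positive lower bound. Let $F\in L^2(\Omega)$ and $\bar y\in W^{1,p}(\Omega)$ with $A\bar y\in L^2(\Omega)$. The minimizer of $\iO\frac\kappa p|\nabla y|^p+\frac c2y^2-Fy$ over $\{y\le\bar y\}$ satisfies
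\[
By+\xi=F,\qquad0\le\xi\le(F-B\bar y)_+,\qquad\xi=0\ \text{ on }\{y<\bar y\}.
\]
\end{lemma}
\begin{proof}
Add $\iO(F-B\bar y)_+(y-\bar y)_+$ to the functional and minimize without constraint. The minimizer satisfies the stated relations, with $\xi=(F-B\bar y)_+$ on $\{y>\bar y\}$. Thus $\iO(By-B\bar y)(y-\bar y)_+\le0$. Hence $y\le\bar y$, and $y$ is the constrained minimizer.
\end{proof}

Let $T/\tau\in\mathbb N$ and write $\delta a^j=(a^j-a^{j-1})/\tau$. Let $f^j$ be the mean of $f$ over $((j-1)\tau,j\tau)$ and $\vD^j=\vD(j\tau)$. We start from $(v^0,e^0,\alpha^0)=(v_0,e_0,\alpha_0)$. At step $j\geq1$ put
\[
S^j=\partial_eW(\alpha^{j-1},e^{j-1}),\qquad\D^j=\D(\alpha^{j-1}),\qquad k^j=k(\alpha^{j-1}).
\]

\emph{Mechanical step.} We seek $\sigma^j\in\K(k^j)$, $v^j$, and $e^j$ such that, with $z^j=\delta e^j$ and $P^j(\vs)=\langle\vs;v^j-\vD^j,z^j-E\vD^j\rangle$,
\begin{equation}\label{disc}
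\rho\,\delta v^j-\Div\sigma^j=f^j,\qquad\sigma^j=S^j+\D^jz^j,\qquad R^j:=P^j(\sigma^j)=\max_{\K(k^j)}P^j .
\end{equation}
Eliminating $v^j$ and $z^j$ leaves a variational inequality on the closed convex set $\K(k^j)\subset\Sigma$. Its bilinear form $\iO\tau\rho^{-1}\Div\sigma\cdot\Div\vs+(\D^j)^{-1}\sigma:\vs$ is coercive, so it has a unique solution. We have $R^j\ge0$, and $e^j\in L^6$ by Lemma~\ref{lem:split} and induction.

\emph{Damage step.} Extend the $c_i$ to $C^1$ functions on $\R$ which are affine on each side of $[0,1]$. By the direct method there is a minimizer $\alpha^j$ of
\[
\iO\frac\eta{2\tau}(\alpha-\alpha^{j-1})^2+\frac\kappa p|\nabla\alpha|^p+W(\alpha,e^j)\qquad\text{over }\{\alpha\le\alpha^{j-1}+\tau M\}.
\]
Truncation and (H1) give $0\le\alpha^j\le1$. Put $g^j=\partial_\alpha W(\alpha^j,e^j)\in L^2$. By first-order optimality, $\alpha^j$ also solves the convex problem in which $W(\alpha,e^j)$ is replaced by $g^j\alpha$. Lemma~\ref{lem:LS} gives, inductively, $A\alpha^j\in L^2$ and
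\begin{equation}\label{disc-a}
\eta\,\delta\alpha^j+\xi^j+A\alpha^j+g^j=0,\quad0\le\xi^j\le(-A\alpha^{j-1}-g^j-\eta M)_+,\quad\xi^j(M-\delta\alpha^j)=0 .
\end{equation}

\section{A-priori estimates}\label{sec:est}
Put $\hat e(x)=1+\max_j|e^j(x)|$. All constants in this section are independent of small $\tau$.

\begin{proposition}[First estimate]\label{prop:1}
We have
\[
\|\hat e\|_2+\max_j\big(\|v^j\|_2+\|\alpha^j\|_{W^{1,p}}\big)+\sum_j\tau\big(R^j+\|z^j\|_2^2+\|\sigma^j\|_2^2+\|\delta\alpha^j\|_2^2\big)\le C .
\]
\end{proposition}
\begin{proof}
With $y^j=v^j-\vD^j$, the definition of $R^j$ reads
\[
R^j+\iO\rho\,\delta y^j\cdot y^j+\D^jz^j:z^j=\iO(f^j-\rho\,\delta\vD^j)\cdot y^j-S^j:z^j+\sigma^j:E\vD^j .
\]
Since $\|S^j\|_2\le C(1+\sum_{i<j}\tau\|z^i\|_2)$, the discrete Gronwall lemma bounds the mechanical terms. It also bounds $\hat e\le1+|e_0|+\sum_j\tau|z^j|$ in $L^2$. For the damage terms, compare $\alpha^j$ with $\alpha^{j-1}$ in the minimum problem and sum over $j$. Here we use $|W(\alpha^{j-1},e^j)-W(\alpha^{j-1},e^{j-1})|\le C\tau\hat e|z^j|$ and $|W(\alpha^j,e^j)|\le C\hat e^2$.
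\end{proof}

\begin{proposition}[Second estimate]\label{prop:2}
We have
\[
\|\hat e\|_6+\max_j\big(R^j+\|z^j\|_2+\|\xi^j\|_2\big)+\sum_j\tau\big(\|\delta v^j\|_2^2+\|\sigma^j\|_\Sigma^2+\|A\alpha^j\|_2^2\big)\le C .
\]
Under the assumptions of Theorem~\ref{thm:un}, also $\sum_j\tau\|\nabla\delta\alpha^j\|_2^2\le C$.
\end{proposition}
\begin{proof}
\emph{Step 1: Mechanical terms.} Set $z^0=z_0$ and $(S^0,\D^0,k^0)=(S^1,\D^1,k^1)$. The number $R^0:=\sup_{\K(k^0)}P^0$ is finite by Lemma~\ref{lem:dual}. Since $\delta\alpha^j\le M$, assumption (H2) gives $k^j\le(1+C\tau)k^{j-1}$ and $\D^j\le\D^{j-1}+C\tau\,{\rm Id}$. In particular $P^{j-1}(\sigma^j)\le(1+C\tau)R^{j-1}$. Subtracting this from $R^j=P^j(\sigma^j)$, we find
\[
R^j-(1+C\tau)R^{j-1}+\iO\tau\,\delta y^j\cdot(\rho\,\delta v^j-f^j)+\sigma^j:(z^j-z^{j-1})\le\tau\iO\sigma^j:E\delta\vD^j .
\]
With $\Psi^j=\frac12\D^jz^j:z^j+S^j:z^j$ we have
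\[
\sigma^j:(z^j-z^{j-1})\ge\Psi^j-\Psi^{j-1}-C\tau|z^{j-1}|^2-(S^j-S^{j-1}):z^{j-1}.
\]
Moreover $|S^{j+1}-S^j|\le C\tau(|z^j|+\hat e|\delta\alpha^j|)$ for $j\ge1$. Let
\[
Y=1+\max_j(R^j+\|z^j\|_2^2)+\sum_j\tau\|\delta v^j\|_2^2 .
\]
Summation and Proposition~\ref{prop:1} yield
\begin{equation}\label{Y}
Y\le C+C\sum_j\tau\iO\hat e|\delta\alpha^j||z^j|\le C+C\|\hat e\|_4\Big(\sum_j\tau\|z^j\|_4^2\Big)^{1/2}.
\end{equation}

By \eqref{disc} and Lemma~\ref{lem:split}, $\sum_j\tau\|\sigma^j\|_6^2\le CY$. Pointwise, $|z^j|\le C(1+|e^{j-1}|+|\sigma^j|)$, so Gronwall's lemma gives $\hat e\le C(1+|e_0|+\sum_j\tau|\sigma^j|)$. Thus $\|\hat e\|_6^2+\sum_j\tau\|z^j\|_6^2\le CY$. We insert $\|\cdot\|_4\le\|\cdot\|_2^{1/4}\|\cdot\|_6^{3/4}$ into \eqref{Y} and use Proposition~\ref{prop:1} again. This gives $Y\le CY^{3/4}$, so $Y\le C$.

\emph{Step 2: Damage terms.} By \eqref{disc-a}, $-A\alpha^j\le\max\{\eta M+g^j,-A\alpha^{j-1}\}$. Since $|g^j|\le C\hat e^2$, both $-A\alpha^j$ and $\xi^j$ are at most $|A\alpha_0|+C\hat e^2$. This bounds $\xi^j$, and the equation in \eqref{disc-a} then bounds $A\alpha^j$.

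\emph{Step 3: The case $p=2$.} Put $\omega^j=-A\alpha^j-g^j$ for $j\ge0$, and $\zeta^*(\omega)=\max_{s\le M}(\omega s-\frac12\eta s^2)$. Then $0\le\zeta^*(\omega)\le C\omega^2$. For $\omega=\omega^j$ with $j\geq1$, the maximum is attained at $\delta\alpha^j$. Hence
\[
\iO\zeta^*(\omega^j)-\zeta^*(\omega^{j-1})\le\iO\delta\alpha^j(\omega^j-\omega^{j-1})\le\tau\iO-\kappa|\nabla\delta\alpha^j|^2+C\big(\hat e^2|\delta\alpha^j|^2+|z^j|^2\big).
\]
For any $\varepsilon>0$ we have $\iO\hat e^2|\delta\alpha^j|^2\le C\|\delta\alpha^j\|_3^2\le\varepsilon\|\nabla\delta\alpha^j\|_2^2+C_\varepsilon\|\delta\alpha^j\|_2^2$. Summation over $j$ concludes the proof.
\end{proof}

\section{Convergence and proof of Theorem \ref{thm:ex}}\label{sec:conv}
For a discrete quantity $a^j$, let $a_\tau$ be its piecewise affine interpolant. Let $\overline a$ and $\underline a$ equal $a^j$ and $a^{j-1}$, respectively, on $((j-1)\tau,j\tau]$.

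\emph{Step 1: Compactness.} Along a subsequence, we have the weak or weak* convergences
\begin{gather*}
v_\tau\rightharpoonup v\ \text{in }H^1(0,T;L^2),\qquad e_\tau\rightharpoonup e\ \text{in }W^{1,\infty}(0,T;L^2),\qquad\overline\sigma\rightharpoonup\sigma\ \text{in }L^2(0,T;\Sigma),\\
\alpha_\tau\rightharpoonup\alpha\ \text{in }H^1(0,T;L^2)\cap L^\infty(0,T;W^{1,p}),\qquad\overline\xi\rightharpoonup\xi\ \text{in }L^2(Q).
\end{gather*}
Moreover $\alpha_\tau\to\alpha$ in $C([0,T];L^2)$. It follows that $\rho\dot v-\Div\sigma=f$ and $\sigma\in\K(k(\alpha))$ for a.e.\ $t$.

Maximal monotonicity gives $A\overline\alpha\rightharpoonup A\alpha$ in $L^2(Q)$. Then $\int_Q(A\overline\alpha-A\alpha)(\overline\alpha-\alpha)\to0$, so $\nabla\overline\alpha\to\nabla\alpha$ in $L^p(Q)$. By \eqref{meyers} and interpolation, $\overline\alpha\to\alpha$ in $L^2(0,T;W^{1,q})$ after decreasing $q>2$. The same holds for its time shift $\underline\alpha$.

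Let $\vs\in L^2(0,T;\Sigma)$ satisfy $\vs\in\K(k(\alpha))$ for a.e.\ $t$. The functions $r_\tau=k(\underline\alpha)/k(\alpha)-1$ are uniformly bounded and tend to $0$ in $L^2(0,T;W^{1,q})$. By \eqref{product}, $r_\tau\vs^\flat\to0$ in $L^2(0,T;\Sigma)$. By \eqref{transport}, $\vs+r_\tau\vs^\flat$ is a competitor in \eqref{disc}. Therefore
\begin{equation}\label{limsup}
\limsup_{\tau\to0}\int_0^t\overline P(\vs-\overline\sigma)\le0\qquad\text{for all }t.
\end{equation}

\emph{Step 2: Strong convergence.} Take $\vs=\sigma$. The weak convergences and the momentum balances give
\[
\int_0^t\overline P(\sigma-\overline\sigma)=\iO\frac\rho2|v_\tau(t)-v(t)|^2+\int_0^t\!\iO(\overline\sigma-\sigma):(\dot e_\tau-\dot e)+o(1).
\]
Since $\dot e_\tau-\dot e\rightharpoonup0$, in the last integral we may replace $\sigma$ by the strongly convergent sequence $\partial_eW(\underline\alpha,e)+\D(\underline\alpha)\dot e$. That integral is then at least
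\[
c\int_0^t\|\dot e_\tau-\dot e\|_2^2-C\int_0^t\|\underline e-e\|_2^2+o(1).
\]
By \eqref{limsup} and Fatou's lemma, the bounded function $Z(t)=\limsup_\tau\int_0^t\|\dot e_\tau-\dot e\|_2^2$ satisfies $Z(t)\le C\int_0^tZ$. Hence $Z=0$. Thus $e_\tau\to e$ in $H^1(0,T;L^2)$, $v_\tau\to v$ in $L^2(Q)$, and $\sigma=\partial_eW(\alpha,e)+\D(\alpha)\dot e$.

\emph{Step 3: Plastic flow rule.} Put $P(\vs)=\langle\vs;v-\vD,\dot e-E\vD\rangle$. By Step 2, $\overline P(\overline\sigma)\rightharpoonup P(\sigma)$ in $L^1(0,T)$, so $P(\sigma)\le C$ by Proposition~\ref{prop:2}. Also \eqref{limsup} becomes $\int_0^TP(\vs-\sigma)\le0$.

Choose $\vs=k(0)\Phi$ or $\vs=k(\alpha)\Phi$ on an arbitrary measurable set of times, and $\vs=\sigma$ elsewhere. Let $\Phi$ range over a countable $C^1$-dense subset of $\mathcal T$. We obtain, for a.e.\ $t$,
\[
P(k(0)\Phi)\le P(\sigma)\quad\text{and}\quad P(k(\alpha)\Phi)\le P(\sigma)\qquad\text{for all }\Phi\in\mathcal T .
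\]
Lemma~\ref{lem:dual} provides $\varpi(t)$ with $(v,\dot e,\varpi)\in\Ad(\vD)$ and $\int k(\alpha)\,d|\varpi|=P(\sigma)\le C$. By \eqref{green}, $\varpi$ is weak* measurable. The maps $u=u_0+\int_0^tv$ and $\pi=\pi_0+\int_0^t\varpi$ have the required regularity, and (C1)--(C3) hold.

\emph{Step 4: Damage flow rule.} The sequence $\overline g$ is bounded in $L^3(Q)$ and converges in measure, hence in $L^2(Q)$, to $\partial_\alpha W(\alpha,e)$. This gives all of \eqref{xi} except the last relation. Test \eqref{disc-a} with $\delta\alpha^j$. Convexity, lower semicontinuity, and the chain rule give
\[
M\int_Q\xi=\lim\int_Q\overline\xi\dot\alpha_\tau\le-\int_Q\big(\eta\dot\alpha^2+\partial_\alpha W(\alpha,e)\dot\alpha\big)-\Big[\iO\frac\kappa p|\nabla\alpha|^p\Big]_0^T=\int_Q\xi\dot\alpha .
\]
Hence $\xi(M-\dot\alpha)=0$.

\emph{Step 5: Energy balance.} For any solution, Gronwall's lemma applied at each point to the constitutive law gives
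\begin{equation}\label{envelope}
\sup_t|e(t,x)|\le C\Big(1+|e_0(x)|+\int_0^T|\sigma^\flat(t,x)|\,dt+\int_0^T|m(\sigma(t))(x)|\,dt\Big).
\end{equation}
The right-hand side lies in $L^{s_0}+H^1\subset L^6$. So the chain rule applies to $\iO W(\alpha,e)$. Adding (C3), rewritten by means of (C2), to \eqref{xi} tested with $\dot\alpha$ gives \eqref{energy}.\qed

\section{Uniqueness and proof of Theorem \ref{thm:un}}\label{sec:un}
In this section $p=2$, so $A$ is linear.

\begin{lemma}[Maximum principle]\label{lem:max}
Let $B=A+\lambda$ with $\lambda>0$. Let $z\in H^1(0,T;L^2)\cap L^2(0,T;H^1)$ with $Az\in L^2(Q)$. If $z(0)\le0$ and $\dot z\le0$ a.e.\ on $\{Bz>0\}$, then $z\le0$.
\end{lemma}
\begin{proof}
The functional $\mathcal N(z)=\inf\{\frac12\langle By,y\rangle:y\in H^1,\ y\ge z\}$ is convex and lower semicontinuous on $L^2$. It vanishes exactly when $z\le0$. If $Az\in L^2$, apply Lemma~\ref{lem:LS} with $F=0$ and $\bar y=-z$. The minimizer $y$ in $\mathcal N(z)$ then satisfies $0\le By\le(Bz)_+$ and $(y-z)By=0$. For any $y'\ge z'$ it follows that $\frac12\langle By',y'\rangle\ge\mathcal N(z)+\iO By\,(z'-z)$. Thus $By\in\partial\mathcal N(z)$, and the chain rule gives $\frac d{dt}\mathcal N(z)=\iO By\,\dot z\le0$.
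\end{proof}

Let solution $1$ be arbitrary, and let solution $2$ be one constructed in Section~\ref{sec:conv}. By Proposition~\ref{prop:2}, $\dot\alpha_2\in L^2(0,T;H^1)$. For now, constants may depend on the norms of both solutions. Write $g_i=\partial_\alpha W(\alpha_i,e_i)$, $v_i=\dot u_i$, and $\hat e=1+\sup_t|e_1|+\sup_t|e_2|\in L^6$. Fix $\delta\in(\delta_0,\delta_0+1)$ and put
\[
X(t)^2=\delta^2+\sup_{s\le t}\|\tilde v(s)\|_2^2+\int_0^t\|\dot{\tilde e}\|_2^2 .
\]
Note that $\|\sup_{s\le t}|\tilde e(s)|\|_2\le CX(t)$.

\emph{Step 1: $a(t):=\sup_{s\le t}\|\tilde\alpha(s)\|_\infty\le CX(t)$.} On a bounded Lipschitz domain, the heat kernel of $A$ is nonnegative and at most $C(1+t^{-d/2})\exp(-|x-y|^2/(Ct))$; see \cite[Theorem~3.2.9]{Da}. For $\lambda\ge1$, the kernel $\mathcal G_\lambda$ of $(A+\lambda)^{-1}$ therefore satisfies
\[
0\le\mathcal G_\lambda(x,y)\le C|x-y|^{-(d-1)/2},\qquad\|\mathcal G_\lambda(x,\cdot)\|_1=1/\lambda .
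\]
Interpolation between $L^1$ and $L^2$ shows that $\sup_x\|\mathcal G_\lambda(x,\cdot)\|_{3/2}\to0$ as $\lambda\to\infty$. Moreover
\[
\sup_x\|\mathcal G_\lambda(x,\cdot)\hat e\|_2\le C .
\]
For $d=2$ this is H\"older's inequality. For $d=3$ use \eqref{envelope}, with H\"older's inequality for the $L^{s_0}$ part and Hardy's inequality for the $H^1$ part.

Fix $t$, and let $g^*=\sup_{s\le t}|\tilde g(s)|$ and $\psi=(A+\lambda)^{-1}g^*\ge0$. We have $g^*\le C\hat e\sup_{s\le t}|\tilde e(s)|+C\hat e^2a(t)$, with $\hat e^2\in L^3$. We can thus fix $\lambda$, independently of $t$, so that $\|\psi\|_\infty\le CX(t)+\frac12a(t)$. Let $\eta_0>0$ be a lower bound of $\eta$, and consider
\[
z(s)=\tilde\alpha(s)-\psi-\delta-\frac\lambda{\eta_0}\int_0^sa,\qquad0\le s\le t .
\]
Where $(A+\lambda)z>0$ we have $-A\tilde\alpha-\tilde g\le\lambda a(s)$. There (C4) gives $\dot{\tilde\alpha}\le(-A\tilde\alpha-\tilde g)_+/\eta\le\lambda a(s)/\eta_0$, that is, $\dot z\le0$. Lemma~\ref{lem:max} yields $z\le0$. The same argument applies to $-\tilde\alpha$. Hence $a(t)\le CX(t)+C\int_0^ta$, and Gronwall's lemma proves the claim.

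\emph{Step 2: $\|\nabla\tilde\alpha(t)\|_2^2+\int_0^t\|\dot{\tilde\alpha}\|_2^2\le CX(t)^2$.} Test the difference of the equations \eqref{xi} with $\dot{\tilde\alpha}$. As $\tilde\xi\dot{\tilde\alpha}\ge0$,
\[
\int_0^t\!\iO\eta|\dot{\tilde\alpha}|^2+\iO\frac\kappa2|\nabla\tilde\alpha(t)|^2\le C\delta^2-\int_0^t\!\iO\tilde g\,\dot{\tilde\alpha}.
\]
Split $\tilde g=g_a+g_b$, where $g_b=\sum_ic_i'(\alpha_2)(W_i(e_1)-W_i(e_2))$. By Step 1, $\|g_a\|_2\le C\|\hat e\|_4^2\,a\le CX$, so Young's inequality handles $g_a$. Furthermore
\[
|g_b|\le C\hat e|\tilde e|,\qquad|\dot g_b|\le C\big(|\dot\alpha_2|\hat e|\tilde e|+\hat e|\dot{\tilde e}|+|\dot e_2||\tilde e|\big).
\]
Since $\dot\alpha_2\in L^2(0,T;L^3)$ and $\hat e\in L^6$, we get $\sup_{s\le t}\|g_b(s)\|_1+\int_0^t\|\dot g_b\|_1\le CX(t)$. Integration by parts in time gives $|\int_0^t\!\iO g_b\dot{\tilde\alpha}|\le CX(t)a(t)\le CX(t)^2$, which proves the claim.

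\emph{Step 3: Comparison of the flow rules.} Let $k_i=k(\alpha_i)$ and $r=k_1/k_2-1$, and put $\vs=\tilde\sigma-r\sigma_2^\flat$. By \eqref{transport}, $\sigma_1-\vs\in\K(k_1)$. For $\varepsilon=k(0)/k(1)$ we also have
\[
|\dev(\sigma_2+\varepsilon\vs)|=\big|(1-\varepsilon k_1/k_2)\dev\sigma_2+\varepsilon\dev\sigma_1\big|\le k_2 .
\]
So \eqref{VI} gives $\langle\vs,\dot\pi_1\rangle\ge0\ge\langle\vs,\dot\pi_2\rangle$. Subtracting,
\[
\iO\tilde v\cdot\Div\tilde\sigma+\tilde\sigma:\dot{\tilde e}\le\iO\tilde v\cdot\Div(r\sigma_2^\flat)+r\sigma_2^\flat:\dot{\tilde e}.
\]
We have $|r|\le C|\tilde\alpha|$ and $|\tilde\sigma-\D(\alpha_1)\dot{\tilde e}|\le C|\tilde e|+C(\hat e+|\dot e_2|)|\tilde\alpha|$. By (C2) and Step 1,
\begin{equation}\label{diff}
\frac d{dt}\iO\frac\rho2|\tilde v|^2+c\|\dot{\tilde e}\|_2^2\le CX^2+\|\tilde f\|_2^2+X\|\Div(r\sigma_2^\flat)\|_2 .
\end{equation}

\emph{Step 4: Conclusion.} Since $|\nabla r|\le C(|\nabla\tilde\alpha|+|\tilde\alpha||\nabla\alpha_2|)$, Lemma~\ref{lem:split} and \eqref{product} give
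\[
\|\Div(r\sigma_2^\flat)\|_2\le CX(\|\sigma_2\|_\Sigma+\|\nabla\alpha_2\|_q)+C\big\||\sigma_2^\flat||\nabla\tilde\alpha|\big\|_2 .
\]
For $0<\epsilon\le1$, use \eqref{flat} with $s=2q/((q-2)\epsilon)$ and interpolate. This yields
\[
\big\||\sigma_2^\flat||\nabla\tilde\alpha|\big\|_2\le\frac C\epsilon\|\nabla\tilde\alpha\|_2^{1-\epsilon}\|\nabla\tilde\alpha\|_q^\epsilon .
\]
Fix $X_*\ge1+3X(T)$ independently of $\delta$, and take $1/\epsilon=\log(X_*/X(t))$. By Step 2, the right-hand side is at most $C(1+\|\nabla\tilde\alpha\|_q)X\log(X_*/X)$. Integrating \eqref{diff}, we find
\[
X(t)^2\le C\delta^2+\int_0^t\Lambda\,X^2\log\frac{X_*^2}{X^2},\qquad\Lambda=C(1+\|\sigma_2\|_\Sigma+\|\nabla\alpha_1\|_q+\|\nabla\alpha_2\|_q).
\]
By \eqref{meyers}, $\Lambda\in L^2(0,T)$. Osgood's lemma gives $X(T)\le C\delta^\gamma$ with $\gamma=\exp(-\int_0^T\Lambda)$. We let $\delta\downarrow\delta_0$ and recall Steps 1 and 2 to obtain the stated estimate.

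For equal data this gives equality of $u$, $e$, $\alpha$, and then of $\pi$ by (C1). Every solution is therefore the constructed one and obeys the bounds of Section~\ref{sec:est}. This makes $C$ and $\gamma$ uniform.\qed

\section{Non-uniqueness and proof of Theorem \ref{thm:non}}\label{sec:non}
We prescribe an inelastic motion that stays very close to both the plastic and the damage threshold, and compute its load. We then check that the viscoelastic response to this load exceeds neither threshold.

The inelastic motion uses a sequence of thin layers. When slip stops in layer $n+1$, inertia makes the shear stress overshoot, which permits a small slip in the intact layer $n$. The flow direction is slightly tilted against the layer, so this slip creates a comparatively large dilatation. The dilatation damages layer $n$, which then slips much more than layer $n+1$ did.

For the model \eqref{model}, put $\theta=\Div u=\tr e$ and $w=u+\dot u$. Then
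\begin{equation}\label{sigma}
\sigma=Ew-H,\qquad H=\pi+\dot\pi+\frac{1-\alpha^2}d\Big(\theta+\frac{\dot\theta}2\Big)I,\qquad\partial_\alpha W=\frac\alpha d(\theta^2-1).
\end{equation}

\subsection{Scales and cut-off functions}
For $n\ge n_0$ let
\[
\tau_n=2^{-n},\qquad\ell_n=\tau_n^{10},\qquad a_n=2^{-n^2},\qquad I_n=(\tau_n,2\tau_n],\qquad T=2\tau_{n_0}.
\]
Constants will not depend on $n$ or $n_0$, and $n_0$ is taken large. Note that $a_{n+1}=\frac12a_n\tau_n^2$, and that $a_n^\varepsilon\tau_n^{-C}\to0$ for all $\varepsilon,C>0$. Layer $n$ is the set $\{|x'|\le\frac12,\ \ell_n\le x_d\le2\ell_n\}$. The layers are disjoint. The flow direction will be the unit matrix
\[
N(t)=\cos(t^5)N_0+\sin(t^5)N_1,\qquad N_0=\sqrt2\,\be_1\odot\be_d,\quad N_1=\frac{\be_d\otimes\be_d-\be_1\otimes\be_1}{\sqrt2}.
\]

Let $\Upsilon$ be the smooth step from $0$ to $1$ whose derivative is a multiple of $\exp(-1/(s(1-s)))$ on $(0,1)$. All transitions of the cut-offs below are affine reparametrizations of $\Upsilon$.

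For $i=1,\dots,6$ choose nonzero cut-offs $\chi_i\in C_c^\infty(1,2)$ with $\chi_i=1$ on $\supp\chi_{i+1}$. With $r_j=\frac12-\frac1j$, let $\varphi_{n,i}(x')$ be the radial cut-off which equals $1$ for $|x'|\le r_{6n-i-1}$ and $0$ for $|x'|\ge r_{6n-i}$. Put $\psi_{n,i}(x)=\varphi_{n,i}(x')\chi_i(x_d/\ell_n)$. Then
\[
|\nabla^j\varphi_{n,i}|\le C_jn^{2j},\qquad\psi_{n,i}=1\text{ on }\supp\psi_{n,i+1},\qquad\varphi_{n+1,6}=1\text{ on }\supp\varphi_{n,1}.
\]

In time, choose cut-offs $\omega_1,\omega_2,\omega_3\in C_c^\infty(1,2)$ supported in three disjoint intervals, in this order. Let $\gamma_1$ and $\gamma_3$ be nonzero cut-offs supported in $\{\omega_1=1\}$ and $\{\omega_3=1\}$, respectively. Let $\gamma_2$ be a step from $0$ to $1$ with $\supp\gamma_2'\subset\{\omega_2=1\}$.

We need $\Delta_p\psi_{n,4}$ to be smooth. Both $F=\Upsilon$ and $F=\Upsilon'$ satisfy $|F^{(j)}|\le C_{j,\varepsilon}F^{1-\varepsilon}$ for all $j$ and all $\varepsilon\in(0,1)$. Among bounded nonnegative smooth functions, this property is preserved by sums and products. By the chain rule, it implies that all positive powers are smooth. It holds for $|\nabla\psi_{n,4}|^2$, with constants growing like powers of $\tau_n^{-1}$. Hence $\Delta_p\psi_{n,4}$ is smooth, and each of its derivatives is $O(\tau_n^{-C})$ for some $C$. Likewise $\gamma_2^{p-1}$ is smooth.

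\subsection{The inelastic solution}
Define a slip rate $\Pi$, the damage $\alpha$, and two nonnegative margins by
\begin{align*}
\Pi&=\sum_n\frac{\sqrt{\tau_n}}{\ell_n}\Big(\frac{a_{n+1}}{n^2}\gamma_1(t/\tau_n)\psi_{n,2}+\frac{a_n}n\gamma_3(t/\tau_n)\psi_{n,6}\Big),\qquad
\alpha=1-\sum_na_n\gamma_2(t/\tau_n)\psi_{n,4},\\
\mu_{\rm p}&=\mu(t)\Big(1-\sum_n\big(\omega_1(t/\tau_n)\psi_{n,1}+\omega_3(t/\tau_n)\psi_{n,5}\big)\Big),\qquad
\mu_{\rm d}=\mu(t)\Big(1-\sum_n\omega_2(t/\tau_n)\psi_{n,3}\Big).
\end{align*}
Here $\mu(t)=2^{-0.9(\log_2t)^2}$, so that $a_n^{0.9}\le\mu\le a_{n-1}^{0.9}$ on $I_n$. The two terms of $\Pi$ with index $n$ are called the \emph{first} and \emph{second pulse} of layer $n$. Their \emph{amplitudes} are $a_{n+1}/n^2$ and $a_n/n$. By construction, $\mu_{\rm p}\Pi=0$ and $\mu_{\rm d}\dot\alpha=0$.

Since $\Delta_p\alpha=-\sum_n(a_n\gamma_2(t/\tau_n))^{p-1}\Delta_p\psi_{n,4}$, we have
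\begin{equation}\label{p>2}
|\Delta_p\alpha|\le C\sup_{j\ge n}a_j^{p-1}\tau_j^{-C}\le Ca_n\qquad\text{on }I_n .
\end{equation}
This is where $p>2$ is used.

Call a function \emph{flat} if it is smooth on $\overline Q$, and it and each of its derivatives are $O(a_n^{0.8})$ on $I_n\times\Omega$. Put
\[
\pi^0=\int_0^t\Pi N\,ds,\qquad\theta=\Big(1+\frac d\alpha(\Delta_p\alpha-\dot\alpha)-\mu_{\rm d}\Big)^{1/2}.
\]
Then $\Pi$, $\pi^0$, $1-\alpha$, $\mu_{\rm p}$, $\mu_{\rm d}$, and $\theta-1$ are flat. Moreover
\begin{equation}\label{C4ok}
\min\Big\{0,\ \Delta_p\alpha-\frac\alpha d(\theta^2-1)\Big\}=\min\Big\{0,\ \dot\alpha+\frac\alpha d\mu_{\rm d}\Big\}=\dot\alpha .
\end{equation}

Write $N=(b_+\otimes b_+-b_-\otimes b_-)/\sqrt2$ with smooth orthonormal vectors $b_\pm(t)$. Define the flat functions
\[
\Xi=N:\pi^0+k(\alpha)-1+\Pi-\mu_{\rm p},\qquad F_\pm=\tfrac12\big(\theta+\dot\theta-1\pm\sqrt2\,\Xi\big),
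\]
and set
\[
w=\Big(N+\frac Id\Big)x+\sum_\pm b_\pm\int_0^{x\cdot b_\pm}F_\pm(t,x-sb_\pm)\,ds .
\]
The sum is flat, $\Div w=\theta+\dot\theta$, and $N:Ew=1+\Xi$. Let $u$ solve $u+\dot u=w$ with $u(0)=u_0:=(N_0+I/d)x$. Then $u$ is smooth, $\dot u(0)=0$, and $\Div u=\theta$.

Define $\pi$ by the pointwise differential equation
\[
\dot\pi=\mathcal F(\dev Ew-\pi),\qquad\pi(0)=0,\qquad\mathcal F(B)=(|B|-k(\alpha))_+\frac B{|B|}.
\]
The map $\mathcal F$ is Lipschitz in $(t,x,B)$. Hence $\pi$ and $\dot\pi$ are Lipschitz on $\overline Q$, with constants independent of $n_0$. Let $e=Eu-\pi$ and define $\sigma$ by \eqref{sigma}. Then $\dev\sigma=\dev Ew-\pi-\dot\pi$ is the projection of $\dev Ew-\pi$ onto the ball of radius $k(\alpha)$. So \eqref{sys-p} holds pointwise. Set
\[
f:=\ddot u-\Div\sigma\in L^\infty(Q),\qquad\uD:=u .
\]
By \eqref{C4ok}, and since $\alpha=1$ near $\Gamma$, the quadruple $(u,e,\pi,\alpha)$ is a solution. Clearly $\alpha(t)\not\equiv1$ for $t>0$.

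We next compare $\pi$ with $\pi^0$. On $I_n$,
\[
\dev Ew-\pi^0=(k(\alpha)+\Pi-\mu_{\rm p})N+B^\perp,\qquad B^\perp:N=0,\quad B^\perp=O(a_n^{0.8}).
\]
Since $(\Pi-\mu_{\rm p})_+=\Pi$, we get $\mathcal F(\dev Ew-\pi^0)=\Pi N+O(a_n^{1.6})$. By Gronwall's lemma, $\pi-\pi^0$ and $\dot\pi-\dot\pi^0$ are $O(a_n^{1.6})$. Therefore, on $I_n$,
\begin{align}
\dev\sigma&=(k(\alpha)-\mu_{\rm p})N+B^\perp+O(a_n^{1.6}),\label{devsigma}\\
H&=\Pi N+\pi^0+\frac2d(1-\alpha)I+H^{\rm err},\qquad H^{\rm err}=O(a_n^{1.6}),\quad\nabla H^{\rm err}=O(1).\label{source}
\end{align}

\subsection{Linear response to a thin layer}
The viscoelastic motion with the same data is $\bar u=u-y$, where $y$ solves $\ddot y-\Div E(y+\dot y)=-\Div H$ with zero initial and boundary data. In terms of $Y=y+\dot y$ this reads
\begin{equation}\label{linear}
\mathcal PY:=\dot Y-\Div EY-\mathcal VY=-\Div H,\qquad\mathcal VY=Y-\int_0^t{\rm e}^{s-t}Y(s)\,ds,
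\end{equation}
with $Y=0$ at $t=0$ and on $\Gamma$. We call $Y$ the \emph{response} to the source $H$.

\begin{lemma}\label{lem:lin}
Let $T$ be small, $F\in L^\infty(Q)$, and $G\in L^\infty(0,T;W^{1,\infty}(\Omega;\R^{d\times d}))$. The problem $\mathcal PY=F+\Div G$ with zero data has a unique solution in $H^1(0,T;L^2)\cap L^2(0,T;H^2\cap H_0^1)$. With $\epsilon=1/40$ and suprema taken over $(0,t)\times\Omega$,
\[
\sup|\nabla Y|\le Ct^{1/4}\sup|F|+C(\sup|G|)^{1-\epsilon}(\sup|\nabla G|)^\epsilon .
\]
\end{lemma}
\begin{proof}
On the ball, the Dirichlet Lam\'e operator $\mathcal L=\Div E$ generates an analytic semigroup on $L^s$ for $1<s<\infty$, with domain $W^{2,s}\cap W_0^{1,s}$; see \cite[Theorem~8.2]{DHP}. For $s>d$ and $t\le1$, the Gagliardo--Nirenberg inequality and duality give
\[
\|\nabla{\rm e}^{t\mathcal L}F\|_\infty\le Ct^{-\frac12-\frac d{2s}}\|F\|_s,\qquad\|{\rm e}^{t\mathcal L}\Div G\|_s\le Ct^{-\frac12}\|G\|_s .
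\]
Hence
\[
\|\nabla{\rm e}^{t\mathcal L}\Div G\|_\infty\le Ct^{-\frac d{2s}}\min\{t^{-1}\|G\|_\infty,t^{-\frac12}\|\nabla G\|_\infty\}\le Ct^{-1+\frac\epsilon2-\frac d{2s}}\|G\|_\infty^{1-\epsilon}\|\nabla G\|_\infty^\epsilon .
\]
Take $s>d/\epsilon$ and use Duhamel's formula. The term $\mathcal VY$ contributes at most $CT^{1/4}\sup|\nabla Y|$, so it is handled by a contraction argument. The stated regularity and uniqueness are those of the $L^2$ theory.
\end{proof}

\begin{lemma}[Sources in one layer]\label{lem:layer}
Write $\tau=\tau_n$ and $\ell=\ell_n$. Let $H$ be a smooth source, supported in layer $n$ and vanishing for $t\le\tau$, and let $Y$ be its response.
\begin{itemize}
\item[\rm(D)] Suppose that $H={\rm diag}(H_1,\dots,H_d)$ and that its derivatives of order $j\le2$ in $(t,x')$ are bounded by $\beta\tau^{-j}$. Then
\[
EY=H_d\,\be_d\otimes\be_d+O(\beta\ell\tau^{-2}).
\]
\item[\rm(S)] Suppose that $H=\gamma(t)\varphi_{n,i}(x')\chi(x_d)N_0$, where $\chi=\ell^{-1}\chi_i(\cdot/\ell)$ and $|\dot\gamma|\le\lambda\tau^{-1/2}1_{(\tau,2\tau)}$. Then
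\[
EY-H=\varphi_*\varphi_{n,i}\,S\,N_0+O(\lambda n^4t^{1/4}),\qquad S(t,x_d)=-\int_0^t\dot\gamma(s)(\mathsf g_{t-s}*\chi)(x_d)\,ds,
\]
and $|S|\le C\lambda$.
\end{itemize}
Here $\mathsf g_t(z)=(2\pi t)^{-1/2}{\rm e}^{-z^2/(2t)}$, and $\varphi_*\in C_c^\infty(\Omega)$ is a fixed cut-off equal to $1$ for $|x|\le3/4$.
\end{lemma}
\begin{proof}
Note that $\ell^{-\epsilon}=\tau^{-1/4}$, and that $Y=0$ for $t\le\tau$.

(D) Let $V_i=\int_{-\infty}^{x_d}H_i$ and $Y^0=\varphi_*V_d\be_d$. Then $EY^0=H_d\be_d\otimes\be_d+G_0$, with $G_0=O(\beta\ell/\tau)$ and $\nabla G_0=O(\beta/\tau)$. For $i<d$ we have $\Div(H_i\be_i\otimes\be_i)=\Div(\partial_iV_i\,\be_i\otimes\be_d)$. Therefore
\[
\mathcal P(Y-Y^0)=-\dot Y^0+\mathcal VY^0+\Div\Big(G_0-\sum_{i<d}\partial_iV_i\,\be_i\otimes\be_d\Big).
\]
The first two terms are $O(\beta\ell/\tau)$, and the matrix obeys the same bounds as $G_0$. Lemma~\ref{lem:lin} gives $\nabla(Y-Y^0)=O(\beta\ell\tau^{-5/4})$.

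(S) The bound on $S$ follows from $\mathsf g_t\le t^{-1/2}$ and $\|\chi\|_{L^1}\le1$. Let
\[
U=-\frac12\int_0^t\gamma(s)\,\mathsf g'_{t-s}*\chi\,ds .
\]
It solves $\dot U=\frac12(U'-\gamma\chi)'$, and Duhamel's formula shows that $U'-\gamma\chi=S$. Since $\int_0^\infty|\mathsf g_t'(z)|\,dt=1$ for $z\ne0$, we have $|U|\le\sup|\gamma|\le\lambda\sqrt\tau$. Also $|U'|\le C\lambda\sqrt\tau/\ell$.

Put $\varphi=\varphi_*\varphi_{n,i}$, $Y^0=\sqrt2\varphi U\be_1$, and $G=\sqrt2\,U\,\nabla\varphi\odot\be_1$. Then
\[
EY^0-H=\varphi SN_0+G,\qquad\mathcal P(Y-Y^0)=SN_0\nabla\varphi+\mathcal VY^0+\Div G .
\]
Here $SN_0\nabla\varphi+\mathcal VY^0=O(\lambda n^2)$, $G=O(\lambda n^2\sqrt\tau)$, and $\nabla G=O(\lambda n^4\sqrt\tau/\ell)$. Lemma~\ref{lem:lin} gives the assertion for $t\ge\tau$.
\end{proof}

\subsection{The viscoelastic solution}
Let $Y$ be the response to the full source \eqref{source}. The viscoelastic stress is $\bar\sigma=E(\bar u+\dot{\bar u})=\sigma-Z$, where $Z=EY-H$. Define the three active sets of layer $n$ by
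\[
\mathcal O_{n,j}=\{(t,x):\omega_j(t/\tau_n)\psi_{n,2j-1}(x)\ne0\},\qquad j=1,2,3 .
\]

\begin{proposition}\label{prop:signs}
For $n_0$ large and all $n\ge n_0$:
\begin{itemize}
\item[\rm(a)] $|Z|+|\Div y|\le Ca_n\tau_n^{-5}$ on $I_n\times\Omega$;
\item[\rm(b)] $N:Z\ge c\,a_{n+1}/n$ on $\mathcal O_{n,1}$;
\item[\rm(c)] $\Div y\ge c\,a_n\tau_n^{-3/2}/n^2$ on $\mathcal O_{n,2}$;
\item[\rm(d)] $|N:Z|\le Ca_n/n$ on $\mathcal O_{n,3}$.
\end{itemize}
\end{proposition}
\begin{proof}
We superpose the responses to the parts of \eqref{source}. The series converges by Lemma~\ref{lem:lin}. On $I_n$ only the layers $j\ge n$ contribute. By the same lemma, $H^{\rm err}$ contributes $O(a_n^{3/2})$ to $Z$ and $\Div Y$.

A pulse of amplitude $\lambda$ in layer $j$ has the form $\gamma^0(t)\varphi(x')\chi(x_d)$, with $\gamma^0=\lambda\sqrt{\tau_j}\gamma_l(t/\tau_j)$, $l\in\{1,3\}$, and $\varphi,\chi$ as in (S). Its contribution to $\Pi N+\pi^0$ is $\varphi\chi(\gamma^{\rm c}N_0+\gamma^{\rm s}N_1)$, where
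\[
\gamma^{\rm c}=\gamma^0\cos t^5+\int_0^t\gamma^0\cos s^5\,ds,\qquad\gamma^{\rm s}=\gamma^0\sin t^5+\int_0^t\gamma^0\sin s^5\,ds\ge0 .
\]
The $N_0$ part is of type (S) with parameter $C\lambda$. The $N_1$ part is of type (D) with $\beta=C\lambda\tau_j^{-9/2}$. The damage term of layer $j$ is of type (D) with $\beta=Ca_j$. Summing the bounds of Lemma~\ref{lem:layer} gives (a).

Now let $t\in I_n$ and let $x$ be in layer $n$. The leading terms in (D) from the other layers vanish at $x$. Those from layer $n$ are diagonal, so they contribute only $O(\beta\tau_n^5)$ to $N:Z$. Thus the contributions to $N:Z$ are as follows.
\begin{itemize}
\item A pulse of layer $n$ with amplitude $\lambda$ gives $O(\lambda)$. The damage of layer $n$ gives $O(a_n\tau_n^5)$.
\item The second pulse of layer $n+1$ gives $\cos(t^5)\varphi_{n+1,6}S+o(a_{n+1}/n)$, with $S=O(a_{n+1}/n)$.
\item All remaining sources together give $O(n^4a_{n+2}+a_{n+1}\tau_n^8+a_n^{3/2})=o(a_{n+1}/n)$.
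\end{itemize}
This proves (d).

On $\mathcal O_{n,1}$, the damage and the second pulse of layer $n$ have not begun, and the first pulse gives $O(a_{n+1}/n^2)$. Moreover $\varphi_{n+1,6}=1$, and the second pulse of layer $n+1$ is over. For that pulse, integration by parts gives
\[
S(t,x_d)=\int\gamma^0(s)\cos(s^5)\,\big((-\dot{\mathsf g}-\mathsf g)_{t-s}*\chi\big)(x_d)\,ds .
\]
In this integral $c\tau_n\le t-s\le2\tau_n$, and the kernel is evaluated at $|z|\le2\ell_n$. Since $-\dot{\mathsf g}_t(z)=\mathsf g_t(z)(1-z^2/t)/(2t)$, the kernel is at least $c\tau_n^{-3/2}$. As $\int\gamma^0\ge c\,a_{n+1}\tau_n^{3/2}/n$, we get $S\ge c\,a_{n+1}/n$. This proves (b).

Finally let $(t,x)\in\mathcal O_{n,2}$. Then $\psi_{n,2}(x)=1$, and the first pulse of layer $n$ is over. With $\gamma^{\rm s}$ taken from that pulse, Lemma~\ref{lem:layer} gives $\Div Y(s,x)=\gamma^{\rm s}(s)/(\sqrt2\ell_n)+O(a_n)$ for $s\le t$. Hence
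\[
\Div y(t,x)=\int_0^t{\rm e}^{s-t}\Div Y(s,x)\,ds\ge c\,\frac{a_{n+1}}{n^2}\,\frac{\tau_n^{1/2+5+1}}{\ell_n}-Ca_n=\frac c2\,\frac{a_n\tau_n^{-3/2}}{n^2}-Ca_n,
\]
which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
We show that $(\bar u,E\bar u,0,1)$ is a solution. Its regularity, the initial conditions, (C1), and (C2) follow from \eqref{linear} and Lemma~\ref{lem:lin}. By \eqref{sigma}, conditions (C3) and (C4) reduce to
\[
|\dev\bar\sigma|\le1\qquad\text{and}\qquad|\Div\bar u|\le1 .
\]

Let $t\in I_n$. By \eqref{devsigma} and (a), the part of $\dev\bar\sigma$ orthogonal to $N$ is $O(a_n^{0.8})$. Therefore
\[
|\dev\bar\sigma|=k(\alpha)-\mu_{\rm p}-N:Z+O(a_n^{1.6}).
\]
On $\mathcal O_{n,1}$ this is less than $1$ by (b). On $\mathcal O_{n,3}$ we have $k(\alpha)=1-a_n/2$, so it is less than $1$ by (d). Elsewhere $\mu_{\rm p}=\mu\ge a_n^{0.9}$, so it is less than $1$ by (a).

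Next, $\Div\bar u=\theta-\Div y=1+O(a_n^{0.8})$ is positive. The definition of $\theta$, \eqref{p>2}, and $|\dot\alpha|\le Ca_n/\tau_n$ give
\[
\Div\bar u\le1+Ca_n\tau_n^{-1}-\tfrac12\mu_{\rm d}-\Div y .
\]
On $\mathcal O_{n,2}$ this is less than $1$ by (c). Elsewhere $\mu_{\rm d}\ge a_n^{0.9}$, so it is less than $1$ by (a).

Thus $(\bar u,E\bar u,0,1)$ and $(u,e,\pi,\alpha)$ are two different solutions with the same data.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AK} G.~Akagi, M.~Kimura. Unidirectional evolution equations of diffusion type. \emph{J. Differential Equations} 266 (2019).
\bibitem{ACD} L.~Ambrosio, A.~Coscia, G.~Dal Maso. Fine properties of functions with bounded deformation. \emph{Arch. Ration. Mech. Anal.} 139 (1997).
\bibitem{AL} G.~Anzellotti, S.~Luckhaus. Dynamical evolution of elasto-perfectly plastic bodies. \emph{Appl. Math. Optim.} 15 (1987).
\bibitem{BL} J.-F.~Babadjian, R.~Llerena. Mixed boundary conditions as limits of dissipative boundary conditions in dynamic perfect plasticity. arXiv:2202.07400.
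\bibitem{BM} J.-F.~Babadjian, M.~G.~Mora. Approximation of dynamic and quasi-static evolution problems in elasto-plasticity by cap models. \emph{Quart. Appl. Math.} 73 (2015).
\bibitem{Br} H.~Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.
\bibitem{Cr} V.~Crismale. Globally stable quasistatic evolution for a coupled elastoplastic-damage model. \emph{ESAIM Control Optim. Calc. Var.} 22 (2016).
\bibitem{CO1} V.~Crismale, G.~Orlando. A Reshetnyak-type lower semicontinuity result for linearised elasto-plasticity coupled with damage in $W^{1,n}$. arXiv:1707.03801.
\bibitem{CO2} V.~Crismale, G.~Orlando. A lower semicontinuity result for linearised elasto-plasticity coupled with damage in $W^{1,\gamma}$, $\gamma>1$. arXiv:1909.09615.
\bibitem{Da} E.~B.~Davies. \emph{Heat Kernels and Spectral Theory}. Cambridge University Press, 1989.
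\bibitem{DRS} E.~Davoli, T.~Roub\'\i\v cek, U.~Stefanelli. Dynamic perfect plasticity and damage in viscoelastic solids. \emph{Z. Angew. Math. Mech.} 99 (2019); arXiv:1904.02083.
\bibitem{DHP} R.~Denk, M.~Hieber, J.~Pr\"uss. $\mathcal R$-boundedness, Fourier multipliers and problems of elliptic and parabolic type. \emph{Mem. Amer. Math. Soc.} 166 (2003).
\bibitem{FG} G.~A.~Francfort, A.~Giacomini. Small-strain heterogeneous elastoplasticity revisited. \emph{Comm. Pure Appl. Math.} 65 (2012).
\bibitem{GQ} J.~Gopalakrishnan, W.~Qiu. Partial expansion of a Lipschitz domain and some applications. \emph{Front. Math. China} 7 (2012).
\bibitem{Gr} K.~Gr\"oger. A $W^{1,p}$-estimate for solutions to mixed boundary value problems for second order elliptic differential equations. \emph{Math. Ann.} 283 (1989).
\bibitem{Jo} C.~Johnson. Existence theorems for plasticity problems. \emph{J. Math. Pures Appl.} 55 (1976).
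\bibitem{KT} R.~Kohn, R.~Temam. Dual spaces of stresses and strains, with applications to Hencky plasticity. \emph{Appl. Math. Optim.} 10 (1983).
\bibitem{LRR} R.~Lasarzik, E.~Rocca, R.~Rossi. Existence and weak-strong uniqueness for damage systems in viscoelasticity. arXiv:2409.00528.
\bibitem{Ow} S.~Owczarek. Dynamic Prandtl--Reuss thermoplasticity with degenerating yield constraints. arXiv:2611.15719.
\bibitem{Pl} A.~Pli\'s. A smooth linear elliptic differential equation without any solution in a sphere. \emph{Comm. Pure Appl. Math.} 14 (1961).
\bibitem{RV} T.~Roub\'\i\v cek, J.~Valdman. Perfect plasticity with damage and healing at small strains, its modelling, analysis, and computer implementation. arXiv:1505.01018.
\bibitem{St} E.~M.~Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.
\bibitem{Te} R.~Temam. \emph{Mathematical Problems in Plasticity}. Gauthier-Villars, 1985.
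\bibitem{Yu} V.~I.~Yudovich. Non-stationary flow of an ideal incompressible liquid. \emph{USSR Comput. Math. Math. Phys.} 3 (1963).
\end{thebibliography}
\end{document}
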